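\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\fan}[2]{#1\langle#2\rangle}

\title{A short construction of $2$-dimensional simplicial complexes\\
of maximum diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parczyk, Rathke, and Szab\'o determined, for every $n$, the maximum diameter of
a $2$-dimensional simplicial complex on $n$ vertices. We give a short proof of
their theorem. One cyclic construction serves all residues of $n$ modulo $4$,
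and it is completed by at most three fans. The ten small values of $n$ that it
leaves out are settled by examples that can be checked by hand.
\end{abstract}

\section{Introduction}

A \emph{simplicial $d$-complex} on $n$ vertices is a downward closed family of
subsets of an $n$-set whose largest members have $d+1$ elements. These largest
members are the vertices of its \emph{dual graph}, in which two of them are
joined when they have $d$ elements in common. Santos~\cite{Santos} asked for the
largest diameter $H_s(n,d)$ that a connected dual graph can have. His volume
argument gives
\begin{equation}\label{eq:upper}
H_s(n,d)\le\floor{\frac1d\binom nd-\frac{d+1}{d}}.
\end{equation}
For fixed $d$, Criado and Santos~\cite{CS} showed that this is the right order
of magnitude, Criado and Newman~\cite{CN} improved the constant, and Bohman and
Newman~\cite{BN} proved that~\eqref{eq:upper} is asymptotically sharp. Parczyk,
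Rathke, and Szab\'o~\cite{PRS} then solved the case $d=2$ completely.

\begin{theorem}[Parczyk, Rathke, and Szab\'o]\label{thm:main}
We have $H_s(6,2)=5$, and for every other $n\ge3$,
\[H_s(n,2)=\floor{\frac12\binom n2-\frac32}.\]
\end{theorem}

More recently, Glock, Parczyk, Rathke, and Szab\'o~\cite{GPRS} used iterative
absorption to prove equality in~\eqref{eq:upper} for every $d\ge2$ and all
sufficiently large $n$. To our knowledge, the original proof of
Theorem~\ref{thm:main} is still the only one that covers every $n$. It works in
$\Z_{4k+1}$ with $0$, $2$, $3$, or $5$ extra vertices. It uses six infinite
families of difference sequences, each with its own gcd computation, five ad hoc
attachments, and a table of nineteen small complexes from a brute-force search.

The purpose of this note is to give a simpler, self-contained proof. We write
\begin{equation}\label{eq:param}
n=4t+3r+1,\qquad m=4t+2r+1,\qquad t\ge0,\quad r\in\{0,1,2,3\},
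\end{equation}
which is possible for every $n\ge3$ other than $3$ and $6$. The vertex set is
$\Z_m$ together with $r$ extra vertices, called \emph{hubs}. Allowing $m$ to be
either $1$ or $3$ modulo $4$ lets us reserve exactly one difference for each
hub. The differences $1,\dots,r$ are covered together with the edges at the
hubs, by one fan per hub and at most three further triangles. All other
differences are covered by the translates of one block of $t$ triangles, given
by the same formula for every $r$. The two parts are built independently, and a
single triangle joins them.

Several ingredients are taken from~\cite{PRS}: the counting criterion of
Lemma~\ref{lem:count}, the plan of translating a block and reserving a few
differences for extra vertices, the fans (called rotations there), and the
argument for $n=6$. As noted in~\cite{PRS}, a similar cyclic method was used
earlier by Bondy, Lonc, and Rz\k{a}\.zewski~\cite{BLR} for $2$-radius sequences.
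Our block is a variant of the sequence $3,2,7,6,\dots$ of~\cite{PRS}. After
division by $4$, most of its rim is the zigzag of the classical graceful
labelling of a path~\cite{Rosa}. What is new is the
parametrization~\eqref{eq:param}, the uniform block, the short strips through
the hubs, the way the parts are joined, and the structured small examples.

Section~\ref{sec:proof} contains the construction and Section~\ref{sec:remarks}
some remarks. The small values of $n$ are treated in Appendix~\ref{sec:small}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Section~\ref{sec:strips} turns the theorem into a problem about covering the
edges of $K_n$. Sections~\ref{sec:long} and~\ref{sec:short} build the two parts
of the cover, and Section~\ref{sec:join} joins them.

\subsection{Walks, strips, and fans}\label{sec:strips}

Sets of size two are \emph{edges}. Sets of size three are \emph{triangles} and
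are written $[x,y,z]$.

\begin{definition}
A \emph{walk} from $e_0$ to $e_\ell$ is a sequence of triangles
$T_1,\dots,T_\ell$ with edges $e_0,\dots,e_\ell$ such that $e_{i-1}$ and $e_i$
are two different edges of $T_i$. We say that $T_i$ is \emph{entered} through
$e_{i-1}$ and \emph{left} through $e_i$. The walk \emph{covers} the edges of its
triangles, of which there are at most $2\ell+1$. If there are exactly $2\ell+1$,
the walk is a \emph{strip}. A strip on $n$ vertices is \emph{optimal} if it
misses at most one edge of $K_n$.
\end{definition}

\begin{lemma}\label{lem:count}
The largest number of triangles in a strip on $n$ vertices is $H_s(n,2)+1$.
Hence $H_s(n,2)\le\floor{\frac12\binom n2-\frac32}$, with equality if and only
if there is an optimal strip.
\end{lemma}

\begin{proof}
In a strip, the only edge of $T_j$ that lies in an earlier triangle is
$e_{j-1}$. Since $e_{j-1}\ne e_{j-2}$, this edge first occurs in $T_{j-1}$. So
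only consecutive triangles share an edge, and the complex they generate has
diameter $\ell-1$. Conversely, on a shortest path in a dual graph only
consecutive triangles share an edge, so they form a strip. Finally,
$2\ell+1\le\binom n2$ gives $\ell-1\le\floor{\frac12\binom n2-\frac32}$, with
equality exactly when $2\ell+1\ge\binom n2-1$.
\end{proof}

We specify a walk by listing its triangles, with $e_i=T_i\cap T_{i+1}$. For
$e_0$ we may take either edge of $T_1$ other than $e_1$, and likewise at the
other end. The \emph{fan} with \emph{centre} $h$ and \emph{rim} $x_0,\dots,x_k$
is the walk
\[\fan h{x_0,x_1,\dots,x_k}\;=\;[h,x_0,x_1],\ [h,x_1,x_2],\ \dots,\
[h,x_{k-1},x_k].\]
It covers the \emph{spokes} $\{h,x_i\}$ and the \emph{rim edges}
$\{x_{i-1},x_i\}$.

From now on $t$, $r$, and $m$ are as in~\eqref{eq:param}; in particular $m$ is
odd. An edge $\{x,x+d\}$ in $\Z_m$ has \emph{difference} $d$, which is defined
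up to sign. We call it \emph{short} if its difference is one of $1,\dots,r$, and
\emph{long} otherwise. There are $rm$ short edges and $2tm$ long edges.

\subsection{The long edges}\label{sec:long}

Let $B$ be a walk in $\Z_m$ from an edge $e$ to its translate $e+\sigma$, where
$\sigma$ is coprime to $m$. We call $B$ a \emph{block} with \emph{shift}
$\sigma$. The concatenation
\[B,\ B+\sigma,\ B+2\sigma,\ \dots,\ B+(m-1)\sigma\]
is a walk from $e$ to $e$. Let $O(B)$ be this walk with its first triangle
deleted. The edge through which that triangle was neither entered nor left is
the \emph{cut edge}.

\begin{lemma}\label{lem:orbit}
The walk $O(B)$ covers every edge whose difference occurs in $B$, except
possibly the cut edge.
\end{lemma}

\begin{proof}
The multiples of $\sigma$ exhaust $\Z_m$, so all these edges are covered before
the deletion. The deleted triangle was entered through an edge of the last
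triangle and left through an edge of the second.
\end{proof}

The integers $r+1,\dots,r+4$ include $4$ and $2r+1$. Let $s_1<s_2$ be the other
two, so that
\[(s_1,s_2)=(2,3),\ (2,5),\ (3,6),\ (5,6)\qquad\text{for } r=0,1,2,3.\]
Put $s_{i+2}=s_i+4$ and $c_i=2r+1+4i$. Then $s_i+s_{i+1}=c_i$ for all $i\ge1$,
and $c_t=m$.

\begin{lemma}\label{lem:block}
For $t\ge3$ there is a block of $t$ triangles that begins with
$\fan0{4,c_1,s_2}$, is entered through $\{0,4\}$, and contains edges of all the
long differences and of no others.
\end{lemma}

\begin{proof}
The long differences are represented by the $4t$ integers $r+1,\dots,m-r-1$,
that is, by
\[4,8,\dots,4t,\qquad c_0,\dots,c_{t-1},\qquad s_1,\dots,s_{2t}.\]
We have $4i=m-c_{t-i}$ and $s_i+s_{2t+1-i}=s_t+s_{t+1}=m$. So, up to sign, the
long differences are $c_0,\dots,c_{t-1}$ and $s_1,\dots,s_t$. Consider the fan
with $t$ triangles
\[F=\fan0{4,\ c_1,\ s_2,\ -s_3,\ s_4,\ \dots,\ (-1)^{t-1}s_{t-1},\ (-1)^t\,4}.\]
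Its spokes have the differences $4=m-c_{t-1}$, $c_1$, and $s_2,\dots,s_{t-1}$.
Its rim edges have the differences
\[c_1-4=c_0,\qquad c_1-s_2=s_1,\qquad s_i+s_{i+1}=c_i\ \ (2\le i\le t-2),\qquad
s_{t-1}+4=s_{t+1}=m-s_t.\]
Together these are exactly the long differences.

If $t$ is odd, then $F$ leads from $\{0,4\}$ to $\{-4,0\}$ and is a block with
shift $-4$. If $t$ is even, apply the reflection $x\mapsto s_2-x$ to all
triangles of $F$ except the first two. The reflection preserves differences and
fixes the edge $\{0,s_2\}$ between the second and third triangles. We obtain a
walk from $\{0,4\}$ to $\{s_2-4,s_2\}$, which is a block with shift
$s_2-4\in\{-1,1,2\}$. All these shifts are coprime to $m$ because $m$ is odd.
\end{proof}

For example, $n=22$ gives $t=r=3$ and $m=19$. The block is $\fan0{4,11,6,-4}$,
and its differences are $4,5,\dots,9$.

\subsection{The short edges and the hubs}\label{sec:short}

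Let $G$ be the graph formed by the short edges and all edges that contain a hub.
It has $2rm+\binom r2$ edges. The hubs are named $u$, $v$, $w$, as far as
needed.

\begin{lemma}\label{lem:hubs}
For $r\in\{1,2,3\}$ and every $t\ge0$, there is a strip in $G$ that misses at
most one edge of $G$. It ends at an edge of difference $1$ if $r=1$, and at an
edge of difference $2$ otherwise.
\end{lemma}

\begin{proof}
For $r=1$ take $\fan u{0,1,\dots,m-1}$. It misses only $\{m-1,0\}$ and ends at
$\{m-2,m-1\}$.

For $r=2$ take
\[\fan v{2,4,6,\dots,2m,u},\qquad \fan u{0,m-1,m-2,\dots,2,1},\qquad [2,1,0].\]
Here $2,4,\dots,2m$ runs through $\Z_m$ and ends at $0$. The fans cover all of
$G$ except $\{0,2\}$ and $\{0,1\}$, and these lie in the last triangle. So $2m$
triangles cover $4m+1$ edges, and the strip ends at $\{0,2\}$.

For $r=3$ take
\begin{align*}
&\fan u{w,v,0,\ \ m-3,m-2,\ \ m-5,m-4,\ \ \dots,\ \ 2,3,\ \ 1,m-1},
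   &&[m-1,1,2],\\
&\fan v{2,1,\ \ 4,3,\ \ \dots,\ \ m-1,m-2},
   &&[m-1,m-2,0],\ \ [m-2,0,1],\\
&\fan w{1,\ \ m-2,m-4,\dots,3,\ \ 0,2,4,\dots,m-1},
\end{align*}
read line by line. The rims of $u$ and $w$ contain all of $\Z_m$, and the rim of
$v$ omits only $0$. The first two triangles cover $\{v,0\}$ and the three edges
between hubs. The following table locates every short edge $\{j,j+d\}$ with
$0\le j<m$.
\[
\begin{array}{c|c|c|c|c}
d&\text{rim of }u&\text{rim of }v&\text{rim of }w&\text{single triangles}\\\hline
1&j=2,4,\dots,m-3&j=1,3,\dots,m-2&&j=0,\ m-1\\
2&j=1,\ m-1&&j=0,2,3,4,\dots,m-3&j=m-2\\
3&j=2,4,\dots,m-3&j=1,3,\dots,m-4&j=0,\ m-2&j=m-1
\end{array}
\]
Thus $(m+1)+1+(m-2)+2+(m-1)=3m+1$ triangles cover all $6m+3$ edges of $G$. The
strip ends at $\{m-3,m-1\}$.
\end{proof}

\subsection{Joining the two parts}\label{sec:join}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count}, we need an optimal strip for every $n\ne6$.
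Appendix~\ref{sec:small} deals with $n=3$, with $n=6$, and with the eight values
$n=5,8,9,11,12,14,15,18$ for which $t\in\{1,2\}$. If $t=0$, then $G=K_n$ and
Lemma~\ref{lem:hubs} gives an optimal strip.

Let $t\ge3$ and let $B$ be the block of Lemma~\ref{lem:block}. The walk $O(B)$
has $tm-1$ triangles and begins with $[0,c_1,s_2]$, which it leaves through
$\{0,s_2\}$. By Lemma~\ref{lem:orbit} it covers all $2tm$ long edges except
possibly $\{4,c_1\}$. If $r=0$, it is therefore an optimal strip.

Let $r\ge1$ and let $H$ be the strip of Lemma~\ref{lem:hubs}, say with $h$
triangles. The edge $\{4,s_2\}$ has difference $1$ if $r=1$ and difference $2$
otherwise. So we can translate $H$, keeping the hubs fixed, to end at
$\{4,s_2\}$. Then
\[H,\quad [4,s_2,c_1],\quad O(B)\]
is a walk of $h+tm$ triangles. It covers $2h+1$ edges of $G$ and all $2tm$ long
edges, so it is a strip. It misses at most one edge, so it is optimal.
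\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{Straight strips.}
For $n\equiv5\pmod8$, the strips of~\cite{PRS} consist of the triples of
consecutive terms of one vertex sequence. This extra property has consequences
for $2$-radius sequences. Our strips do not have it in general, so those
consequences do not follow from the present proof.

\paragraph{Higher dimensions.}
For $d\ge3$, the proof in~\cite{GPRS} is not explicit and needs $n$ to be large.
It would be interesting to know whether a cyclic part and a bounded number of
hubs can give explicit optimal complexes for $d=3$.

\appendix

\section{Small values of $n$}\label{sec:small}

For $n=3$ take a single triangle. For $t\in\{1,2\}$ we keep the vertex set
of~\eqref{eq:param} and use other blocks. If $x_0=-x_k$ is coprime to $m$, then
$\fan0{x_0,\dots,x_k}$ is a block with shift $x_k$. We write
$\fan O{x_0,\dots,x_k}$ for the resulting walk. It has $km-1$ triangles, it ends
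at $\{0,x_0\}$, and its cut edge is $\{x_0,x_1\}$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|c|c}
$n$&$m$&walk&differences in $O$&triangles\\\hline
5&5&$\fan O{-1,1}$&$1,2$&4\\\hline
9&9&$\fan O{-1,3,1}$&$1,2,3,4$&17\\\hline
8&7&$\fan u{1,5,2,6,3,0,4}$, $[0,4,1]$, $\fan O{-1,1}$&$1,2$&13\\\hline
12&11&$\fan u{0,10,9,\dots,1}$, $[2,1,0]$, $\fan O{-5,2,5}$&$2,3,4,5$&32\\\hline
11&9&$[1,8,4]$, $\fan v{4,8,5,0,3,6,2,7,1,u}$,&$1,2$&27\\
&&$\fan u{1,5,2,8,3,7,4,0,6}$, $[0,6,1]$, $\fan O{-1,1}$&&\\\hline
15&13&$[5,12,2]$, $\fan v{2,12,9,6,3,0,10,7,4,1,11,8,5,u}$,&$1,4,5,6$&52\\
&&$\fan u{5,7,9,11,0,2,4,6,8,10,12,1,3}$, $[1,3,5]$, $\fan O{-1,5,1}$&&
\end{tabular}
\end{center}

In each row, the fans centred at hubs cover all edges that contain a hub. Their
rims in $\Z_m$, each closed up by an edge of the adjacent single triangle, are
Hamilton cycles that cover the differences not in $O$. For $n=11$ and $n=15$ the
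first triangle also covers the cut edge. By Lemma~\ref{lem:orbit} and the count
in the last column, all six walks are optimal strips.

For $n=14$ and $n=18$ we use one more operation. Suppose that a walk enters
$[p,x,y]$ through $\{p,x\}$ and leaves it through $\{p,y\}$. To \emph{expand}
this triangle is to replace it by
\[[p,x,v],\quad[x,v,y],\quad[x,y,w],\quad[y,w,p].\]
The result is a walk with three more triangles. It covers the same edges as
before, and also the six edges between $\{v,w\}$ and $\{p,x,y\}$.

For $n=14$, continue the walk for $n=12$ by $\fan0{6,v,w}$, $\fan w{v,2,6}$.
This covers the cut edge $\{6,2\}$, the edge $\{v,w\}$, and the edges between
$\{v,w\}$ and $\{0,2,6\}$. The other nine vertices are partitioned by the
triangles $[u,5,4]$, $[0,2,5]+7=[7,9,1]$, and $[0,-5,2]+8=[8,3,10]$ of the walk.
Expanding these gives $32+4+9=45$ triangles that cover all $91$ edges.

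For $n=18$ we have $m=15$, and we take
\[\fan u{w,v,0,14,13,\dots,1},\qquad[2,1,0],\qquad\fan O{7,2,-4,-7},\qquad
\fan7{0,w,2,v}.\]
The block has the differences $2,\dots,7$, and its cut edge $\{7,2\}$ lies in
the last fan. So the only uncovered edges are those between $\{v,w\}$ and
$\Z_{15}\setminus\{0,2,7\}$. The latter set is partitioned by the triangles
$[0,7,2]+3j$ of the walk, where $j=1,2,3,4$. Expanding these gives
$16+1+44+3+12=76$ triangles that cover all $153$ edges.

It remains to treat the exception, for which we follow~\cite{PRS}.

\begin{lemma}
$H_s(6,2)=5$.
\end{lemma}

\begin{proof}
The walk $\fan5{0,1,2,3,4}$, $[3,4,0]$, $[4,0,2]$ is a strip with six triangles.
By Lemma~\ref{lem:count} it suffices to rule out a strip $T_1,\dots,T_7$, which
would cover all $15$ edges of $K_6$.

Let $b$ be the vertex in $e_1\setminus e_2$. It lies in $T_1$ and $T_2$ but not
in $T_3$, so these triangles cover three of the five edges at $b$. Let $T_j$ be
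the next triangle that contains $b$. Since $b\notin e_{j-1}$, this triangle
covers the other two edges at $b$, and one of them is $e_j$. If $j<7$, then
$T_{j+1}$ would cover a sixth edge at $b$. Hence $j=7$, so $b\in T_1\cap T_7$
and $b\notin T_6$. Reading the strip backwards, we find in the same way a vertex
$b'\in T_7\cap T_6\cap T_1$. Then $b\ne b'$, so $T_1$ and $T_7$ share the edge
$\{b,b'\}$. This is impossible in a strip.
\end{proof}

\end{document}
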